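\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{Destroying arithmetic progressions in finite cyclic groups by rotating columns and rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B75}
\keywords{Permutation, arithmetic progression, finite cyclic group}

\begin{abstract}
A permutation of $\Z_n$ destroys arithmetic progressions (APs) if it maps no non-trivial 3-term AP to an AP. Hegarty and Martinsson showed, with the help of a computer search, that such permutations exist for all $n \geq n_0 \approx 1.4 \times 10^{14}$, and that for large $n$ one can even destroy all triples lying within a fixed distance of an AP. We give a short, computer-free proof of both statements, with a slightly smaller $n_0$. The permutation is obtained by writing $0, 1, \dots, n-1$ in a nearly square array and rotating first the columns and then the rows. The same construction shows that, when errors of size $t$ are allowed, the threshold for $n$ is $t^{2+o(1)}$.
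\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A triple $(a,b,c)$ in an abelian group is an \emph{arithmetic progression (AP)} if $a+c-2b=0$. Any triple whose three entries coincide is called \emph{trivial}. A permutation $\pi$ of the group \emph{destroys APs} if $(\pi(a),\pi(b),\pi(c))$ fails to be an AP for every non-trivial AP $(a,b,c)$.

The notion is due to Hegarty \cite{H}, who conjectured that $\Z_n$ has such a permutation precisely when $n \notin \{2,3,5,7\}$. Hegarty and Martinsson \cite{HM} established this for large $n$, and also treated the following approximate version.

\begin{definition}
Let $s,t \geq 0$ be integers. A permutation $\pi$ of $\Z_n$ \emph{destroys $(s,t)$-almost APs} if every triple $(a,b,c)$ satisfying
\[
a+c-2b \in \{-s,\dots,s\} \quad\text{and}\quad \pi(a)+\pi(c)-2\pi(b) \in \{-t,\dots,t\} \pmod n
\]
is trivial.
\end{definition}

The main theorem of \cite{HM} has two parts: (i) an AP-destroying permutation of $\Z_n$ exists for all $n \geq (9 \cdot 11 \cdot 16 \cdot 17 \cdot 19 \cdot 23)^2$, and (ii) for all $s,t$, a permutation destroying $(s,t)$-almost APs exists once $n$ exceeds some $n_0(s,t)$. The proof starts from fifteen permutations found by computer and combines them by the Chinese Remainder Theorem. Part (i) then follows from a block construction which uses a result of \cite{H}, and part (ii) is deduced from (i) in three further steps.

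Later, Elkies and Swaminathan \cite{ES} settled Hegarty's conjecture for prime $n$, and Sawhney and Stoner \cite{SS} settled it completely. Both papers modify the map $x \mapsto 1/x$, and both need an extensive case analysis, the Hasse or Weil bound, and machine verification. They concern exact APs, and we know of no proof of (ii) other than the original one. Here we obtain (i) and (ii) together from a single construction.

\begin{theorem}\label{thm:main}
Let $s,t \geq 0$ be integers and put $K = 2\max(s,t)+1$. For every
\[
n \geq (3200K)^4
\]
there is a permutation of $\Z_n$ destroying $(s,t)$-almost APs. In particular, $\Z_n$ has an AP-destroying permutation for every $n \geq 3200^4 \approx 1.05 \times 10^{14}$.
\end{theorem}

Since $3200^2 = 10\,240\,000 < 11\,767\,536 = 9 \cdot 11 \cdot 16 \cdot 17 \cdot 19 \cdot 23$, this contains both parts of the theorem of \cite{HM}. The only outside result used in the proof is Bertrand's postulate: for every real $y \geq 1$ there is a prime in $(y,2y]$.

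The idea is easiest to see in $\Z_p \times \Z_p$, for an odd prime $p$. Given $(i,j)$, first replace $j$ by $j' = j+i^2$, and then replace $i$ by $i' = i+j'^2$. If an AP is sent to an AP, then the first step forces $i$ to be constant along it, after which the second step forces $j'$ to be constant. In $\Z_n$ we do the same with the two digits of a number in base $\lceil \sqrt n \rceil$. Carries, reduction modulo $n$ and the tolerances $s,t$ now introduce errors, but these range over sets of bounded size. To make room for them, we replace the square by a function which still detects APs but takes far fewer values. The details are in Section \ref{sect:pfmain}.

The ingredients have well-known precedents. Two successive shifts of this kind form a Feistel network \cite{F}. Applying a quadratic form to the digits of a number is Behrend's idea \cite{B}. A binary form with no non-trivial zero modulo $p$ is used, as in our Lemma \ref{lem:detector}, by P\'or and Wood \cite{PW} in the no-three-in-line problem; such forms also appear in the treatment of primes $p \equiv 3 \pmod 8$ in \cite{HM}. Random linear maps to a torus are used in a related setting by Green and Wolf \cite{GW}.

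Changing one ingredient gives the correct exponent when $s=t$. The following result, which is not needed for Theorem \ref{thm:main}, is proved in Section \ref{sect:pfsharp}.

\begin{theorem}\label{thm:sharp}
Let $N(t)$ be the least positive integer such that, for all $n \geq N(t)$, some permutation of $\Z_n$ destroys $(t,t)$-almost APs. Then, for $t \geq 2$,
\[
(t+1)^2 \leq N(t) \leq t^2 \exp\bigl(O(\sqrt{\log t})\bigr).
\]
\end{theorem}

Section \ref{sect:final} contains some closing remarks.

\section{Proof of Theorem \ref{thm:main}}\label{sect:pfmain}

Write $[m] = \{0,1,\dots,m-1\}$. For a triple $T=(a,b,c)$ and a function $f$, put
\[
\Delta T = a+c-2b, \qquad f(T) = (f(a),f(b),f(c)),
\]
so that $\Delta f(T) = f(a)+f(c)-2f(b)$. We shall often use that $|\Delta T| < 2\ell$ if the entries of $T$ differ pairwise by less than $\ell$. Call a map $g : [q] \to [B]$ a \emph{detector} if $\Delta g(T) \neq 0$ for every non-trivial triple $T$ in $[q]$ with $\Delta T = 0$. Both $\Delta T$ and $\Delta g(T)$ are computed in $\Z$.

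\begin{lemma}\label{lem:detector}
For every integer $q \geq 4$ there is a detector $g : [q] \to [B]$ with $B \leq 4\sqrt q$.
\end{lemma}

\begin{proof}
Take a prime $p$ with $\sqrt q < p \leq 2\sqrt q$. As $p$ is odd, there is an even integer $\nu$ which is a quadratic non-residue modulo $p$. Write $x \in [q]$ as $x = pu+v$ with $u,v \in [p]$, and define $g(x) \in [2p]$ by
\[
g(x) \equiv u^2 - \nu v^2 \pmod{2p}.
\]
Suppose that $\Delta T = \Delta g(T) = 0$, and let $U$ and $V$ be the triples formed by the digits $u$ and $v$ of the entries of $T$. From $p\,\Delta U + \Delta V = 0$ and $|\Delta V| < 2p$ we get $|\Delta U| \leq 1$. But $\Delta U$ is even, because $g(x) \equiv u \pmod 2$. Hence $U$ and $V$ are APs of integers, say with common differences $\delta$ and $\delta'$, and
\[
0 = \Delta g(T) \equiv 2(\delta^2 - \nu \delta'^2) \pmod p.
\]
Since $\nu$ is a non-residue, $p$ divides both $\delta$ and $\delta'$. So both are zero and $T$ is trivial.
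\end{proof}

The next lemma converts a detector into a function which tolerates errors. We write $\mu$ for the uniform probability measure on $\R/\Z$, and real numbers are read modulo $1$ when compared with subsets of $\R/\Z$.

\begin{lemma}\label{lem:angles}
Let $g : [q] \to [B]$ be a detector. Let $E = -E$ be a finite set of integers and $F = -F$ a finite union of arcs in $\R/\Z$, with $2B\,|E|\,\mu(F) \leq 1$. Then there is a function $\varphi : [q] \to [0,1)$ such that every triple $T$ in $[q]$ with $\Delta T \in E$ and $\Delta\varphi(T) \in F$ is trivial.
\end{lemma}

\begin{proof}
Choose $\alpha,\beta \in \R/\Z$ uniformly and independently, and let $\varphi(x) = \alpha x + \beta g(x) \bmod 1$. If $T$ is non-trivial and $\Delta T \in E$, then $(k,l) = (\Delta T, \Delta g(T))$ is a non-zero integer vector with $k \in E$ and $|l| < 2B$, and $\Delta\varphi(T) \equiv k\alpha + l\beta \pmod 1$. Up to sign, there are at most $(2B-\frac12)|E|$ such vectors. For each of them $k\alpha+l\beta$ is uniformly distributed, and so lies in $F$ with probability $\mu(F)$. As $(2B-\frac12)|E|\mu(F) < 1$, some choice of $\alpha,\beta$ avoids all these events.
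\end{proof}

We turn to the theorem. It suffices to treat the case $s=t$, so that $K = 2t+1$. Let $n \geq (3200K)^4$, identify $\Z_n$ with $[n]$, and put $q = \lceil \sqrt n \rceil$. Since $\sqrt q \geq 3200K$, Lemma \ref{lem:detector} provides a detector $[q] \to [B]$ with
\begin{equation}\label{eq:room}
q \geq 800KB.
\end{equation}
From now on we use nothing about the size of $n$ except \eqref{eq:room}. It implies $2t \leq q$ and, as $n > (q-1)^2$, also $11q^2 \leq 12n$.

Arrange $[n]$ in an array by writing
\[
x = q\row(x) + \col(x), \qquad \row(x),\ \col(x) \in [q].
\]
Every row has $q$ entries, except perhaps the last. Let
\[
D = \{kn+\eta \;:\; k,\eta \in \Z,\ |k| \leq 2,\ |\eta| \leq t\} \cap (-2n,2n).
\]
These are the integers in $(-2n,2n)$ which are congruent modulo $n$ to one of $-t,\dots,t$, so $|D| \leq 4K$. We must find a permutation $\pi$ of $[n]$ such that no non-trivial triple $T$ has both $\Delta T \in D$ and $\Delta\pi(T) \in D$.

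\medskip\noindent
{\sc The construction.} Define the symmetric sets
\begin{align*}
E_1 &= (D+q\Z) \cap (-2q,2q), &
F_1 &= \Bigl[-\frac{12}{q},\ \frac{12}{q}\Bigr] \bmod 1, \\
E_2 &= \Z \cap \bigcup_{k=-2}^{2} \Bigl(\frac{kn}{q}-\frac52,\ \frac{kn}{q}+\frac52\Bigr), &
F_2 &= \bigcup_{d \in D} \Bigl(\frac{d-2}{q},\ \frac{d+2}{q}\Bigr) \bmod 1.
\end{align*}
We have $|E_1| \leq 16K$, $\mu(F_1) = 24/q$, $|E_2| \leq 25$ and $\mu(F_2) \leq 16K/q$. Thus $|E_i|\,\mu(F_i) \leq 400K/q$ for $i = 1,2$, and by \eqref{eq:room} Lemma \ref{lem:angles} applies to both pairs. Let $\varphi$ be the function it gives for $(E_1,F_1)$, and $\psi$ the function it gives for $(E_2,F_2)$. Adding a constant to $\psi$ modulo $1$ does not change $\Delta\psi$ modulo $1$, so we may assume that $\psi$ vanishes at the index of the last row.

To \emph{rotate} a list $x_0 < \dots < x_{h-1}$ through $\theta \in [0,1)$ means to send each $x_k$ to $x_{k+\lfloor h\theta \rfloor}$, with indices modulo $h$. Let $\sigma$ be the permutation of $[n]$ which rotates column $i$ through $\varphi(i)$ for every $i$, and let $\rho$ be the one which rotates row $j$ through $\psi(j)$ for every $j$. Our permutation is
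\[
\pi = \rho \circ \sigma.
\]
It satisfies the two congruences
\begin{align}
\pi(x) &\equiv x + n\,\varphi(\col x) + r(x) \pmod n, \qquad \text{where } -3q < r(x) < 2q, \label{eq:modn} \\
\pi(x) &\equiv x + \lfloor q\,\psi(\row \pi(x)) \rfloor \pmod q. \label{eq:modq}
\end{align}
To see \eqref{eq:modn}, put $\theta = \varphi(\col x)$ and let $h$ be the length of the column containing $x$, so that $|qh-n| < q$. For some $\varepsilon \in \{0,1\}$,
\[
\sigma(x) - x = q\lfloor h\theta \rfloor - \varepsilon qh
= n(\theta-\varepsilon) + (qh-n)(\theta-\varepsilon) - q\bigl(h\theta - \lfloor h\theta \rfloor\bigr).
\]
The last two terms together lie in $(-2q,q)$, and $\rho$ moves every number by less than $q$. For \eqref{eq:modq}, note that $\sigma$ preserves residues modulo $q$, while $\rho$ maps row $j$ to itself and adds $\lfloor q\psi(j) \rfloor$ modulo $q$. This includes the last row, which $\rho$ fixes pointwise.

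\medskip
Now suppose that $T$ is a non-trivial triple with $\Delta T \in D$ and $\Delta\pi(T) \in D$.

\medskip\noindent
{\sc Step 1:} \emph{The entries of $T$ lie in one column.}

\smallskip
Let $I = \col(T)$. Then $\Delta I \equiv \Delta T \pmod q$ and $|\Delta I| < 2q$, so $\Delta I \in E_1$. By \eqref{eq:modn},
\[
n\,\Delta\varphi(I) \equiv \Delta\pi(T) - \Delta T - \Delta r(T) \pmod n.
\]
Since $|\Delta r(T)| < 10q$, the right-hand side is within $2t+10q \leq 11q$ of a multiple of $n$. As $11q/n \leq 12/q$, this gives $\Delta\varphi(I) \in F_1$. By the choice of $\varphi$, the triple $I$ is trivial.

\medskip\noindent
{\sc Step 2:} \emph{A contradiction.}

\smallskip
By Step 1, $\sigma(T)$ is a non-trivial triple within one column. Hence $J = \row(\sigma(T)) = \row(\pi(T))$ is non-trivial. Write $\Delta\pi(T) = kn+\eta$ with $|k| \leq 2$ and $|\eta| \leq t$. Then
\[
|q\,\Delta J - kn| = |\eta - \Delta\col(\pi(T))| < t+2q \leq \tfrac52 q,
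\]
so $\Delta J \in E_2$. Step 1 also gives $\Delta T \equiv 0 \pmod q$. By \eqref{eq:modq}, therefore, $\Delta\pi(T) \in D$ is congruent modulo $q$ to a number which differs from $q\,\Delta\psi(J)$ by less than $2$. Thus $\Delta\psi(J) \in F_2$, contrary to the choice of $\psi$. This proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sect:pfsharp}

Suppose that $n > t$ and that $\pi$ destroys $(t,t)$-almost APs in $\Z_n$. For distinct $a,b \in [t+1]$, the triple $(a,b,b)$ shows that $\pi(a)$ and $\pi(b)$ are at cyclic distance at least $t+1$. Hence $n \geq (t+1)^2$, which gives the lower bound.

For the upper bound we replace Lemma \ref{lem:detector} by a version of Behrend's construction \cite{B}. Given $q \geq 4$, let $m = \lceil \sqrt{\log q} \rceil$ and let $L$ be the least even integer with $L^m \geq q$. For $x \in [q]$ with base-$L$ digits $u_0(x),\dots,u_{m-1}(x)$, put $w_i(x) = \lfloor 2u_i(x)/L \rfloor \in \{0,1\}$ and
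\[
g(x) = \sum_{i=0}^{m-1} u_i(x)^2 + 2mL^2 \sum_{i=0}^{m-1} 3^i w_i(x).
\]
Then $g$ takes values in $[B]$, where $B = 3^m m L^2 = \exp(O(\sqrt{\log q}))$.

Suppose that $\Delta T = \Delta g(T) = 0$. The first sum contributes less than $2mL^2$ in absolute value to $\Delta g(T)$, so $\sum_i 3^i \Delta w_i(T) = 0$. As $|\Delta w_i(T)| \leq 2$, every $\Delta w_i(T)$ vanishes, which means that every $w_i$ is constant on $T$. Hence $|\Delta u_i(T)| < L$, and $\sum_i L^i \Delta u_i(T) = \Delta T = 0$ forces each $u_i(T)$ to be an AP, say with common difference $\delta_i$. Now $0 = \Delta g(T) = 2\sum_i \delta_i^2$, so $T$ is trivial.

Thus $g$ is a detector. With this $B$ and $K = 2t+1$, condition \eqref{eq:room} holds for all $q \geq t\exp(C\sqrt{\log t})$, where $C$ is a suitable absolute constant. The construction of Section \ref{sect:pfmain} then applies whenever $\lceil \sqrt n \rceil$ lies in this range. \qed

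\section{Final remarks}\label{sect:final}

Hegarty and Martinsson also asked for which linear equations one can destroy all non-trivial solutions in $\Z_n$, for every large $n$. They suggested that this is possible for each equation $a_1x_1+a_2x_2+a_3x_3=0$ with non-zero integer coefficients summing to zero. Our argument confirms this. Let $\Delta$ now denote the left-hand side of the equation, and put $A = \max_i |a_i|$. In Lemma \ref{lem:detector}, take $q > A^2$ and define $g(x) \in [Ap]$ by
\[
g(x) \equiv u \pmod A, \qquad g(x) \equiv u^2-\nu v^2 \pmod p.
\]
If $\Delta T = \Delta g(T) = 0$, then $|\Delta U| < A$ and $A$ divides $\Delta U$, so $\Delta U = \Delta V = 0$. Any solution $(u_1,u_2,u_3)$ of the equation satisfies
\[
a_2\bigl(a_1u_1^2+a_2u_2^2+a_3u_3^2\bigr) = -a_1a_3(u_1-u_3)^2.
\]
Applying this to $U$ and $V$ shows, as before, that the first and third entries of $T$ agree, and then $T$ is trivial. In the rest of Section \ref{sect:pfmain}, take $D = \{kn : |k| < A\}$ and replace the bound $|\Delta T| < 2\ell$ by $|\Delta T| < A\ell$ throughout. The sets $E_i$ then have size $O_A(1)$, the sets $F_i$ have measure $O_A(1/q)$, and $B = O_A(\sqrt q)$. So Lemma \ref{lem:angles} applies for all large $n$, and Steps 1 and 2 change only in their constants.

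We have not optimised the constant $3200$. Our proof does not reach small $n$, where the existence of AP-destroying permutations still rests on \cite{SS}. This leaves the following.

\begin{question}
Is there a computer-free proof that $\Z_n$ has an AP-destroying permutation for every $n \notin \{2,3,5,7\}$?
\end{question}

\end{document}
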